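\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tight}{\operatorname{Tight}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\HF}{\widehat{HF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Seifert manifolds over $T^2$ with one singular fibre]{A short classification of the tight contact structures on Seifert manifolds over $T^2$ with one singular fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ghiggini's isotopy classification of the tight contact structures on Seifert manifolds over the torus with one singular fibre, and we correct the count in one family of cases.
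\end{abstract}

\maketitle

\section{Introduction}

A \emph{contact structure} on an oriented $3$--manifold is a cooriented plane field $\xi=\ker\alpha$ with $\alpha\wedge d\alpha>0$. It is \emph{overtwisted} if some embedded disc is tangent to $\xi$ along its boundary, and \emph{tight} otherwise. Convex surfaces \cite{Gi1} led to the classification of tight contact structures on $T^3$ \cite{Ka}, on solid and thickened tori \cite{Gi2,Ho1}, and on circle bundles \cite{Gi3,Ho2}. We take the basic techniques of \cite{Gi1,Ho1} for granted: flexibility, Legendrian realisation, bypasses and the imbalance principle.

Ghiggini \cite{Gh} extended the classification to Seifert manifolds over $T^2$ with one singular fibre. Most of his work goes into showing that the candidate structures are distinct, and that certain exceptional ones are tight. He does this by following a convex torus through an isotopy, one bypass at a time, using template attaching and state traversal. Massot later classified the structures with negative twisting number over any base of positive genus \cite{Ma1}, and studied the universally tight ones \cite{Ma2}. For recent work over the sphere see \cite{CM}.

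Our aim is to prove Ghiggini's theorem without following any surface through an isotopy. The main observation is that compact pieces of an infinite cyclic covering of the manifold embed in Legendrian surgeries on $S^3$. There the slice--Bennequin inequality is sharp for many knots. Their twisting and rotation numbers therefore survive every isotopy, and they determine the generic structures completely. The exceptional structures are positive contact surgeries on a single Legendrian knot. They are distinguished by their homotopy classes, and they are tight by a dimension count in Heegaard Floer homology.

Besides convex surface theory, we thus rely on two deep general tools: the slice--Bennequin inequality, which \cite{Gh} also uses, and Heegaard Floer homology, which it does not. No result of \cite{Gh} is used. The classification on circle bundles over $T^2$, an input of \cite{Gh}, comes out of the same proof.

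Several ideas are borrowed. The decompositions in Section~\ref{s:dec} follow \cite{Gi3,Ho2,Gh,Ma1}. Applying the Bennequin inequality in a covering is the method of Kanda \cite{Ka} and Giroux \cite{Gi3}, and Lemma~\ref{l:embed} is in the spirit of Giroux's semi-local Bennequin inequality. The slice inequality was used to bound the twisting of fibres in \cite{Gh,Wu}. The method of Section~\ref{s:exc} is due to Lisca and Stipsicz \cite{LS1,LS2}. They proved tightness of these surgeries for $e_0\ge2$, and separated some of them by their homotopy classes. Conway \cite{Co} proved a general tightness theorem for surgeries on bindings of open books in the range of coefficients that we need.

\section{Statement of results}

Let $T(e_0)$ be the circle bundle over $T^2$ with Euler number $e_0$. For $r\in(0,1)\cap\Q$, let $M(e_0,r)$ be the result of $(-\frac1r)$--surgery on a fibre, and let $V$ be the surgery solid torus. Write
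\[
-\tfrac1r=[d_0,\dots,d_k]=d_0-1/[d_1,\dots,d_k],\qquad d_i\le-2 .
\]
A curve is \emph{vertical} if it is isotopic to a regular fibre, and its twisting number is measured against the framing of the fibration. The \emph{maximal twisting number} $t(\xi)$ is the largest non-positive twisting number of a vertical Legendrian curve.

Consider the coverings induced by finite connected coverings of $T^2$. A tight contact structure is \emph{generic} if it is tight in all of them. It is \emph{exceptional} if it is overtwisted in all those of degree greater than one. We write $\Tight$ for the set of isotopy classes of tight structures, and $\Tight_0$ for the generic ones.

In the next theorem, slopes on $\partial V$ are measured as in \cite{Gh}: the meridian of the fibre removed from $T(e_0)$ has slope $0$, and the fibres have slope $\infty$.

\begin{theorem}[Ghiggini, with the corrections noted below]\label{t:main}
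Every tight contact structure on $M(e_0,r)$ is generic or exceptional.

\emph{(1)} A generic $\xi$ can be isotoped so that $\partial V$ is convex with two dividing curves of slope $1/t(\xi)$. Replacing $V$ by the standard neighbourhood of a Legendrian fibre then gives an element $bg(\xi)\in\Tight_0(T(e_0))$. The isotopy classes of $bg(\xi)$ and of $\xi|_V$ depend only on that of $\xi$. Let $\xi_0\in\Tight_0(T(e_0))$ and $t=t(\xi_0)$.
\begin{itemize}
\item If $t\le-\frac1r$, then $bg^{-1}(\xi_0)$ is empty.
\item If $t>-\frac1r$, then restriction to $V$ is a bijection from $bg^{-1}(\xi_0)$ to the set of isotopy classes of tight structures on $V$ with two dividing curves of slope $1/t$. This set has $|(d_0-t)(d_1+1)\cdots(d_k+1)|$ elements.
\end{itemize}

\emph{(2)} Exceptional structures exist only if $e_0>0$, and they have $t=0$. Their number is
\begin{itemize}
\item $2|d_0(d_1+1)\cdots(d_k+1)|$ if $e_0>2$,
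\item $|(d_0-1)(d_1+1)\cdots(d_k+1)|$ if $e_0=2$,
\item $|d_1(d_2+1)\cdots(d_k+1)|$ if $e_0=1$ and $k\geq1$,
\item $1$ if $e_0=1$ and $k=0$.
\end{itemize}
\end{theorem}

\begin{rem}
This differs from \cite[Theorem 2.3]{Gh} in two places. For $e_0>2$ that statement has $d_0+1$ in place of $d_0$. This is a misprint: the last corollary of \cite{Gh} has our formula. For $e_0=1$ and $k=0$ the number given in \cite{Gh} is $2$, but the two structures counted there are isotopic; see Section~\ref{s:end}.
\end{rem}

We shall treat $M(e_0,r)$ and $T(e_0)$ together. Let $(x,y)$ be coordinates on $T^2=\R^2/\Z^2$, let $D\subset T^2$ be a small disc, and put
\[
\Sigma=T^2\setminus\operatorname{int}D,\qquad N=\Sigma\times S^1,\qquad z\in S^1=\R/\Z .
\]
\emph{From now on} the class $q[\partial D]+p[S^1]$ has slope $p/q$. For $\rho\in\Q\cup\{\infty\}$, let $M_\rho=N\cup V$, where $V$ is a solid torus whose meridian has slope $-\rho$. Then $M_{e_0}=T(e_0)$ and $M_{e_0+r}=M(e_0,r)$, and the slope $1/t$ of Theorem~\ref{t:main} becomes $-e_0+1/t$.

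We say that a solid torus \emph{has slope $s$} if its boundary is convex with two dividing curves of slope $s$. We write $\Tight(V,s)$ for the set of isotopy classes of tight structures on $V$ with slope $s$. In Section~\ref{s:back} we define two families of \emph{backgrounds} on $N$:
\begin{itemize}
\item $S^1$--invariant structures $\sigma_v$, for $v\in\Z^2\setminus\{0\}$, with boundary slope $\infty$;
\item structures $\beta_c$ tangent to the fibres, for $c=(a,b,m)\in\Z^3$ with $m\ge1$, with boundary slope $-1/m$.
\end{itemize}
We abbreviate $\beta_{(0,0,1)}$ to $\beta$.

\begin{theorem}\label{t:list}
For $\rho\in\Q$, the tight contact structures on $M_\rho$ are, up to isotopy, the following.
\begin{itemize}
\item[(A)] $\sigma_v\cup\eta$, with $\eta\in\Tight(V,\infty)$.
\item[(B)] If $0\le\rho<1$: $\beta_c\cup\eta$, with $m\rho<1$ and $\eta\in\Tight(V,-1/m)$.
\item[(C)] If $\rho<0$ or $\rho>1$: $\beta\cup\eta$, with $\eta\in\Tight(V,-1)$.
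\end{itemize}
The only coincidences are that $\sigma_v\cup\eta$ is isotopic to $\sigma_{-v}\cup\eta$. The structures \emph{(C)} with $\rho>1$ are exceptional and have $t=0$. The others are generic, with $t=0$ in \emph{(A)}, $t=-m$ in \emph{(B)}, and $t=-1$ in \emph{(C)}.
\end{theorem}

\section{Tight contact structures on the two pieces}

\subsection{Solid tori}
Let $J(s)$ be the arc of slopes which starts at $-\rho$ (excluded), runs in the decreasing direction, through $\infty$ if necessary, and ends at $s$ (included).

\begin{theorem}[Giroux \cite{Gi2}, Honda \cite{Ho1}]\label{t:solid}
The set $\Tight(V,s)$ is empty if $s=-\rho$. Otherwise let $\eta\in\Tight(V,s)$.
\begin{enumerate}
\item The slopes of the convex tori parallel to $\partial V$ are exactly those in $J(s)$. They occur in this order going outwards, and each is realised with two dividing curves.
\item The class $\eta$ is determined by its relative Euler number $\eu(\eta)$ on a meridian disc. If the meridian meets each dividing curve $l$ times, then $|\eu(\eta)|\le l-1$. For $l=1$, $\eta$ is the standard neighbourhood of a Legendrian knot.
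\item Let $V'\subset V$ be a concentric solid torus of slope $s'$. If $s'=s$, the layer $V\setminus V'$ is a product. If $s'$ and $s$ are Farey neighbours, it is one of two basic slices, which are exchanged by reversing the coorientation. If $s'>s$ are integers and the layer does not contain the slope $\infty$, it is one of $s'-s+1$ possible structures.
\end{enumerate}
\end{theorem}

By (2), a glued structure does not change up to isotopy when its background is deformed through contact structures with convex boundary. We consider backgrounds up to such deformations.

\begin{theorem}[Ding--Geiges {\cite[Proposition 3]{DG}}]\label{t:DG}
Let $U$ be a standard neighbourhood of a Legendrian knot $L$. Let $V$ be obtained from $U$ by surgery on $L$ with coefficient $[a_0,\dots,a_k]<0$ relative to the contact framing, where $a_0\le-1$ and $a_i\le-2$ for $i>0$. There are exactly $|a_0(a_1+1)\cdots(a_k+1)|$ tight structures on $V$ with the boundary condition of $U$. Each is obtained by Legendrian surgery on a link $K_0\cup\dots\cup K_k\subset U$. The framed smooth isotopy class of the link is the same for all of them, and the rotation numbers of the $K_i$ determine the structure.
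\end{theorem}

Here $K_0$ is $L$ stabilised $|a_0+1|$ times, and $K_i$ is a push-off of $K_{i-1}$ stabilised $|a_i+2|$ times.

\subsection{Backgrounds}\label{s:back}
A contact structure tangent to the fibres over a subsurface of $T^2$ has the form
\[
\ker(\cos\theta\,dx-\sin\theta\,dy),\qquad \partial_z\theta>0 ,
\]
for a circle-valued function $\theta$. If $\theta$ has degree $m$ on the fibres, they have twisting number $-m$. Every vector field on the base lifts to a contact vector field. Hence the torus over a closed curve with tangent angle $\psi$ is convex, with dividing set
\begin{equation}\label{e:div}
\{\sin(\theta+\psi)=0\}.
\end{equation}
By linear interpolation, only the homotopy class of $\theta$ matters. We let $\beta_c$ be the structure on $N$ with $\theta$ homotopic to $2\pi(ax+by+mz)$ and equal to $2\pi mz$ near $\partial N$. By \eqref{e:div} its boundary slope is $-1/m$.

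An $S^1$--invariant contact structure is tangent to the fibres exactly over a multicurve $\Gamma$, which divides the base into positive and negative regions. The torus over a curve that crosses $\Gamma$ transversely is convex, with one vertical dividing curve for each crossing. The torus over a curve that misses $\Gamma$ has a linear characteristic foliation of finite slope.

\begin{theorem}[Lutz \cite{Lu}; Giroux {\cite[Section 4]{Gi3}}, Honda {\cite[Section 4.3]{Ho2}}]\label{t:inv}
Every non-empty signed multicurve arises from an invariant contact structure, which is unique up to isotopy. A tight contact structure on $N$ with convex boundary and vertical dividing curves is isotopic to an invariant one whose multicurve has no contractible closed component.
\end{theorem}

Write $v=nv_0$ with $n\geq1$ and $v_0\in H_1(T^2)$ primitive. Take $2n$ parallel circles in the class $v_0$. Let exactly one of them cross $D$, along a diameter, and choose the signs so that this circle represents $+v_0$ as boundary of the positive region. This defines $\sigma_v$. We take all the $\sigma_v$ to agree near $\partial N$. For $e\in\Z$, the structure $\sigma_v$ extends to an invariant structure on $M_e$, which is $\ker(x\,dz-dy)$ in a trivialisation over $D$.

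\section{Decomposition of the tight contact structures on $M_\rho$}\label{s:dec}

\subsection{Thickening the solid torus}

\begin{lemma}\label{l:thick}
In a tight Seifert manifold, let $W$ be a neighbourhood of a fibre, with finite slope. Suppose that the complement of $W$ contains a Legendrian curve with twisting number $0$ which is vertical in that complement. Then $W$ can be thickened to slope $\infty$, and $W$ contains no boundary-parallel convex torus of slope $\infty$.
\end{lemma}

\begin{proof}
Join the curve to a vertical ruling of $\partial W$ by a convex annulus. As long as the slope is finite, the imbalance principle gives a bypass on $\partial W$, and attaching it increases the twisting number of the rulings. So we reach slope $\infty$. The last claim follows from the order of the slopes in Theorem~\ref{t:solid}(1).
\end{proof}

\subsection{Backgrounds tangent to the fibres}

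\begin{lemma}\label{l:tangent}
Let $S$ be a subsurface of $T^2$, and let $\xi$ be a tight structure on $S\times S^1$. Suppose that the largest twisting number of a vertical Legendrian curve in $S\times S^1$ is $-m<0$.
\begin{enumerate}
\item Suppose that over neighbourhoods of the ends of an arc in $S$ the fibres are Legendrian with twisting number $-m$. Then, after an isotopy fixed near those ends, $\xi$ is tangent to the fibres over a neighbourhood of the arc.
\item If $S=\Sigma$, then $\xi$ is isotopic to some $\beta_{(a,b,m)}$ outside a collar of $\partial N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Make the annulus over the arc convex. If it had a boundary-parallel dividing arc, some core circle would meet the dividing set in fewer than $2m$ points. Its Legendrian realisation would have twisting number greater than $-m$. So all dividing arcs cross the annulus, and by flexibility the annulus can be foliated by Legendrian circles. A transverse contact vector field spreads this fibration over a neighbourhood, and an isotopy takes these circles to the fibres.

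(2) Isotope a curve of twisting number $-m$ to a fibre. By the standard neighbourhood theorem we may assume that $\xi$ is tangent to the fibres over a disc. Apply (1) to two arcs which complete this disc to a spine of $\Sigma$.
\end{proof}

\begin{lemma}\label{l:standard}
The manifold $M_\infty$, with the structure $\beta\cup\eta$ for the unique $\eta\in\Tight(V,-1)$, is $\#^2S^1\times S^2$ with its standard Stein fillable structure.
\end{lemma}

\begin{proof}
We have $M_\infty=\partial(\Sigma\times D^2)=\#^2S^1\times S^2$, and the fibres are $0$--framed unknots. For the standard structure their maximal twisting number is $-1$, by the Bennequin inequality. So Lemma~\ref{l:tangent} puts the standard structure in the form $\beta_{(a,b,1)}\cup\eta$. A diffeomorphism $z\mapsto z+g(x,y)$ of $N$, with $g=0$ near $\partial\Sigma$, takes $\beta_{(a,b,1)}$ to $\beta$.
\end{proof}

\begin{lemma}\label{l:slide}
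Let $\xi=\beta_{(a,b,1)}\cup\eta$ be tight, and let $V'\subset V$ be a concentric solid torus of slope $0$. Then an isotopy fixing $V'$ puts $\xi$ in the form $\beta\cup\eta'$. Such a $V'$ exists if $\rho<0$ or $\rho>1$.
\end{lemma}

\begin{proof}
The last claim says that $0\in J(-1)$. Let $V'$ lie over the disc $D'\subset D$, and give $\partial V'$ vertical rulings. These have twisting number $-1$, which is maximal in $V\setminus V'$ by Lemma~\ref{l:thick} and Theorem~\ref{t:solid}(1). By Lemma~\ref{l:tangent}(1) we may assume that $\xi$ is tangent to the fibres over $\Sigma$, near $\partial D'$, and near an arc joining $\partial D$ to $\partial D'$. Since $V'$ has slope $0$, formula \eqref{e:div} shows that $\theta$ has degree $-1$ along $\partial D'$.

Let $\gamma_1,\gamma_2\subset\Sigma$ be circles in the $x$ and $y$ directions. Form the band sum $\gamma_1'$ of $\gamma_1$ with a parallel copy of $\partial D'$, using a band which avoids $\gamma_2$ and follows the arc. Then $\theta$ has degree $a+1$ or $a-1$ along $\gamma_1'$, according to the side on which the band leaves $\gamma_1$. In the punctured torus $T^2\setminus D'$ the pair $(\gamma_1',\gamma_2)$ is isotopic to $(\gamma_1,\gamma_2)$. After this isotopy, $\xi$ equals $\beta_{(a\pm1,b,1)}$ over a neighbourhood of $\gamma_1\cup\gamma_2$, whose complement is a solid torus containing $V'$. We can change $b$ in the same way, and so reach $(0,0,1)$.
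\end{proof}

\subsection{Invariant backgrounds}

\begin{lemma}\label{l:sign}
If $\xi=\sigma_v\cup\eta$ is tight, then it is isotopic to $\sigma_{-v}\cup\eta'$ for some $\eta'$.
\end{lemma}

\begin{proof}
Let $e=\lfloor\rho\rfloor$. Since $-e-1\in J(\infty)$, a collar of $\partial V$ is a basic slice with slopes $-e-1$ and $\infty$. We locate the same slice in the invariant structure $\ker(x\,dz-dy)$ on the part of $M_e$ over $D$.

The torus over the boundary of a disc $D'\subset D\cap\{x\ne0\}$ has a linear foliation of slope
\[
-e-\int_{D'}x^{-2}\,dx\,dy .
\]
The integral over either half of $D$ is infinite, so each half contains a disc for which this slope is $-e-1$. Perturbing the torus to be convex, we cut off a basic slice with slopes $-e-1$ and $\infty$. The rotation $(x,y)\mapsto(-x,-y)$ exchanges the two halves and reverses the coorientation. Hence both basic slices occur.

We may therefore assume that $\xi$ agrees with the invariant structure on $M_e$ outside a solid torus, which lies over a disc $D''\subset D$ disjoint from $\Gamma$. This disc lies in an annulus of $T^2\setminus\Gamma$, one boundary circle of which crosses $D$. Enlarge $D''$ to a disc $D^*$ which meets $\Gamma$ in one arc of the \emph{other} boundary circle. That circle represents $-v_0$. An isotopy of $T^2$ which fixes $D''$ and takes $D^*$ to $D$ puts $\xi$ in the form $\sigma_{-v}\cup\eta'$.
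\end{proof}

\begin{prop}\label{p:list}
Every tight contact structure $\xi$ on $M_\rho$ is isotopic to one of type \emph{(A)}, \emph{(B)} or \emph{(C)}. If $V$ has slope $\infty$ for $\xi$, then either $\xi|_N$ is some $\sigma_v$, or $\rho>1$ and $\xi$ is of type \emph{(C)}.
\end{prop}

\begin{proof}
Make a vertical curve of twisting number $t(\xi)$ a fibre of $N$, and let $V$ be a standard neighbourhood of a Legendrian realisation of its core.

Suppose that $t(\xi)=-m<0$. By Lemma~\ref{l:tangent}, $\xi$ is isotopic to $\beta_{(a,b,m)}\cup\eta$. A convex torus with two dividing curves of slope $p/q$ carries a vertical curve of twisting number $-|q|$. Hence $\infty\notin J(-1/m)$, which means that $m\rho<1$. If $\rho\ge0$ we are in case (B). If $\rho<0$, then $0\in J(-1/m)$, so $m=1$, and Lemma~\ref{l:slide} puts us in case (C).

Suppose that $t(\xi)=0$. By Lemma~\ref{l:thick} we may assume that $V$ has slope $\infty$. By Theorem~\ref{t:inv}, $\xi|_N$ is invariant, and $\Gamma$ consists of one arc and some non-contractible circles. If the arc is not boundary-parallel, then it cuts $\Sigma$ into an annulus, and $\xi|_N$ is some $\sigma_v$.

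If the arc is boundary-parallel, a curve parallel to $\partial\Sigma$ misses $\Gamma$. Moving this curve slightly and perturbing the torus over it, we thicken $V$ to a solid torus of finite slope. By Theorem~\ref{t:solid}(1) this contains a solid torus $W$ whose slope is a large positive integer, and $W$ contains a torus of slope $\infty$. By Lemma~\ref{l:thick}, vertical curves in the complement of $W$ have negative twisting number. The value $-1$ is attained on $\partial W$. So Lemma~\ref{l:tangent} puts $\xi$ in the form $\beta_{(a,b,1)}\cup\eta$, where the new solid torus contains $W$. Thus $\infty\in J(-1)$, which means that $\rho>1$, and Lemma~\ref{l:slide} puts us in case (C).
\end{proof}

\section{Classification of the generic tight contact structures}\label{s:gen}

\subsection{Extremal knots}
We recall the slice--Bennequin inequality.

\begin{theorem}[Lisca--Mati\'c {\cite[Theorem 3.4]{LM}}, Akbulut--Matveyev \cite{AM}]\label{t:slice}
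Let $S$ be a compact connected oriented surface, smoothly and properly embedded in a Stein domain, whose boundary is a Legendrian knot $K$. Then $\tb(K)+|\rot(K)|\le-\chi(S)$, where $\tb$ and $\rot$ are computed using $S$.
\end{theorem}

We also use that Legendrian surgery is realised by attaching Stein handles \cite{El,Go}, and that Stein fillable structures are tight.

Consider a smooth isotopy from an oriented Legendrian knot $K$ to a Legendrian knot $K'$. Let $\Delta\tb$ be the contact framing of $K'$ minus the transported contact framing of $K$. Let $\Delta\rot$ be the rotation number of $K'$ minus that of $K$, in a trivialisation of $\xi$ along the trace of the isotopy.

\begin{dfn}
The knot $K$ is \emph{extremal} if $\Delta\tb+|\Delta\rot|\le0$ for every such isotopy. Equivalently, $\Delta\tb-\Delta\rot\le0$ holds for both orientations of $K$.
\end{dfn}

\begin{lemma}\label{l:transfer}
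Let $Y$ be obtained from a Stein fillable manifold $Y_0$ by Legendrian surgery on a link. Let $K$ be a Legendrian knot in the complement of the link which bounds a surface $S\subset Y_0$ with $\tb(K)-\rot(K)=-\chi(S)$. Then $\Delta\tb-\Delta\rot\le0$ for every isotopy of $K$ in $Y$. In particular, $K$ is extremal in $Y$ if $\tb(K)=-\chi(S)$.
\end{lemma}

\begin{proof}
Push $S$ into a Stein filling of $Y_0$, attach the handles, and extend $S$ by the trace of the isotopy in a collar of $Y$. Apply Theorem~\ref{t:slice} to this surface. If $\tb(K)=-\chi(S)$, then $\rot(K)=0$, so the hypothesis holds for both orientations.
\end{proof}

\begin{lemma}\label{l:embed}
Let $T$ be a convex torus with essential dividing curves. Let $\delta\subset T$ be an oriented, essential, simple closed Legendrian curve which meets the dividing set minimally. Then the invariant neighbourhood $T\times\R$ has a contact embedding in the standard $S^3$ under which $\delta$ is an unknot with $\tb-\rot=-1$.
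\end{lemma}

\begin{proof}
Write the contact form as $\lambda+f\,dy$, where $y\in\R$ and $\lambda$, $f$ are defined on $T$. After rescaling, we can choose coordinates $(x,z)$ on $T$, with $(x,y,z)$ positively oriented, such that
\[
f=-\sin\theta,\qquad \theta=2\pi(jx+lz),\qquad j,l>0 ,
\]
and one of the following holds:
\begin{itemize}
\item[(i)] $\delta$ is a $z$--circle, oriented by $\partial_z$;
\item[(ii)] $j=l$ and $\delta$ is a component of $\{\cos\theta=0\}$.
\end{itemize}
In case (i), a shear $z\mapsto z+px$ achieves $j>0$. For fixed $f$, the contact condition is convex in $\lambda$. Gray's theorem applies to families of $y$--invariant forms, because the vector field it produces is complete. So we may assume that $\lambda=\cos\theta\,dx$; the curve $\delta$ stays Legendrian during the interpolation.

The forms
\[
\alpha_\epsilon=\cos\theta\,dx-\sin\theta\,dy+\epsilon\,d\theta,\qquad 0\le\epsilon\le1,
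\]
are all contact, since $d\theta\wedge d\alpha_0=0$. By Gray's theorem it is enough to embed $\ker\alpha_1$. On $T$ we have $\alpha_1=(2\pi j+\cos\theta)\,dx+2\pi l\,dz$, and both coefficients are positive. The standard form on $S^3$ is $(1-u)\,dx+u\,dz$, with $u\in[0,1]$. So $\alpha_1$ defines the characteristic foliation of a Heegaard torus which is a graph $u=u(x,z)$. Thus a neighbourhood of $T$ embeds in $S^3$, and so does $T\times\R$, which can be compressed into any neighbourhood of $T$.

In case (i), the $z$--circle is positively transverse for $\epsilon>0$, so it represents the positive transverse push-off of $\delta$. In $S^3$ it is transversely isotopic to the Hopf circle $\{u=1\}$. Hence $\delta$ is an unknot, and $\tb-\rot$ is the self-linking number $-1$ of that circle. In case (ii), $\delta$ is Legendrian for every $\epsilon$. It becomes a $(1,-1)$--curve on the Heegaard torus, with contact framing equal to the torus framing. So it is an unknot with $\tb=-1$ and $\rot=0$.
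\end{proof}

\subsection{The surgery presentation}
For the rest of this section, $\xi$ is of type (A), of type (B), or of type (C) with $\rho<0$. Extend its background by a tight solid torus $U$, whose meridian has slope $-\lfloor\rho\rfloor$ in cases (A) and (B), and slope $\infty$ in case (C). Call the resulting contact manifold $Y_0$. In case (A) it is $S^1$--invariant, in case (B) it is tangent to the fibres, and in case (C) it is the standard $\#^2S^1\times S^2$.

The solid torus $U$ is a standard neighbourhood of a Legendrian knot $L$. With $r=\rho-\lfloor\rho\rfloor$, we obtain $V$ by surgery on $L$ with contact coefficient
\[
-\tfrac1r\ \text{ in (A)},\qquad m-\tfrac1r\ \text{ in (B)},\qquad \rho-1\ \text{ in (C)}.
\]
When $r=0$ in (A) or (B), there is no surgery. These coefficients are negative, so $\xi$ is obtained from $Y_0$ by Legendrian surgery on a link $K_0\cup\dots\cup K_k\subset U$ as in Theorem~\ref{t:DG}.

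Let $\mu_i$ be a small Legendrian meridian of $K_i$ with $\tb=-1$. Let $L'\subset\partial U$ be a Legendrian fibre in cases (A) and (B), and a Legendrian divide in case (C). It is Legendrian isotopic to $L$ in $U$.

In cases (A) and (B), let $\gamma\subset\Sigma$ be a non-separating simple closed curve. In case (A) we require that it crosses $\Gamma$, and does so minimally. Let $T_\gamma$ be the convex torus over $\gamma$, with any characteristic foliation allowed by flexibility.

\begin{prop}\label{p:extremal}
The structure $\xi$ is tight and generic. The following knots are extremal: $L'$, the $\mu_i$, the Legendrian fibres of $N$ in cases \emph{(B)} and \emph{(C)}, and, in cases \emph{(A)} and \emph{(B)}, every essential simple closed Legendrian curve $\delta\subset T_\gamma$ which meets the dividing set minimally.
\end{prop}

\begin{proof}
In case (C), the fibres and the $\mu_i$ are unknots in $Y_0$ with $\tb=-1$. The knot $L'$ is isotopic to the core of $U$, so it bounds a punctured torus, and it has $\tb=1$. Lemma~\ref{l:transfer} applies to all of them. A finite covering of $T^2$ induces a covering of $Y_0$, which extends over the Stein filling $\natural^2S^1\times B^3$. So every pull-back of $\xi$ is Stein fillable.

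In cases (A) and (B), $Y_0$ fibres over the circle with convex tori as fibres, namely the tori over curves parallel to $\gamma$. There is a contact vector field transverse to all of them. Indeed, patch the Hamiltonians of local ones by a partition of unity on the circle; the extra terms in the vector field are tangent to the tori. Hence the infinite cyclic covering of $Y_0$ is the invariant neighbourhood $T_\gamma\times\R$. The corresponding covering $\widetilde M$ of $M_\rho$ is obtained from it by Legendrian surgery on the lifts of the $K_i$. By Lemma~\ref{l:embed}, \emph{every compact part of $\widetilde M$ embeds in a Legendrian surgery on a finite link in $S^3$}.

An overtwisted disc would lift to $\widetilde M$, so $\xi$ is tight. The same argument applies to every covering induced by a finite covering of $T^2$, so $\xi$ is generic.

Any isotopy of $\delta$ or of $\mu_i$ lifts to a compact part of $\widetilde M$. For either orientation of $\delta$, Lemma~\ref{l:embed} lets us choose the embedding so that $\delta$ is an unknot in $S^3$ with $\tb-\rot=-1$. The meridian $\mu_i$ is such an unknot under any embedding. By Lemma~\ref{l:transfer} these knots are extremal. Finally, $L'$ is Legendrian isotopic, through fibres of $N$, to a curve $\delta$ on the torus over $\gamma$. So are all the fibres of $N$ in case (B).
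\end{proof}

\subsection{The invariants}

\begin{prop}\label{p:background}
We have $t(\xi)=0$ in case \emph{(A)}, $t(\xi)=-m$ in case \emph{(B)}, and $t(\xi)=-1$ in case \emph{(C)}. The isotopy class of $\xi$ determines $\pm v$ in case \emph{(A)} and $c$ in case \emph{(B)}.
\end{prop}

\begin{proof}
In case (A) there is a fibre of twisting number $0$. In the other cases the fibres are extremal, so their twisting number is maximal. In particular, for a given $\rho$, no structure of one type is isotopic to a structure of another.

Let $\xi'$ be isotopic to $\xi$ and of the same type, (A) or (B). Given an essential simple closed curve $\delta\subset T_\gamma$, let $2i(\delta)$ and $2i'(\delta)$ be its geometric intersection numbers with the two dividing sets. For $\xi$ and for $\xi'$ we can realise $\delta$ by Legendrian curves with twisting numbers $-i(\delta)$ and $-i'(\delta)$ relative to the torus. An isotopy from $\xi'$ to $\xi$ gives an isotopy of the first curve to a $\xi$--Legendrian curve with $\Delta\tb=i(\delta)-i'(\delta)$. Extremality gives $i(\delta)\le i'(\delta)$, and equality holds by symmetry.

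In case (A), take $\delta=\gamma\times\{0\}$. We get $|\gamma\cdot v|=|\gamma\cdot v'|$ for every primitive $\gamma$ parallel to neither $v$ nor $v'$. Hence $v'=\pm v$. In case (B), take $\gamma$ in the $x$ direction and $\delta=p[\gamma]+q[S^1]$. By \eqref{e:div}, $|pa+qm|=|pa'+qm|$ for all coprime $p$ and $q$. Hence $a=a'$, and likewise $b=b'$.
\end{proof}

\begin{prop}\label{p:eta}
The isotopy class of $\xi$ determines $\eta$.
\end{prop}

\begin{proof}
Let $\xi'$ be an isotopic structure on the list, with solid torus $\eta'$. By Proposition~\ref{p:background} the two structures have the same type and the same slope on $\partial V$. So they are obtained by surgery on two links $\bigcup K_i$ and $\bigcup K_i'$ in the same $U$. These links are isotopic as framed smooth links. After an isotopy of $\eta'$ we may therefore identify their exteriors in $U$ with a single submanifold $E\subset V$, and their surgery tori with each other.

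Trivialise the contact planes on $U$ so that $\rot(L)=0$. By restriction we obtain trivialisations $\tau$ of $\xi|_E$ and $\tau'$ of $\xi'|_E$. An isotopy from $\xi'$ to $\xi$ identifies the two oriented plane bundles on $M_\rho$, and we claim that it makes $\tau$ and $\tau'$ homotopic.

The group $H_1(E)$ is generated by $L'$ and the $\mu_i$. Each of these loops has a Legendrian representative for $\xi$ and one for $\xi'$. The two are smoothly isotopic in $E$, have the same contact framing, and have rotation number $0$ with respect to $\tau$ and $\tau'$ respectively. Isotope the first to the second, and then follow the isotopy from $\xi'$ to $\xi$. The resulting isotopy has $\Delta\tb=0$, and its $\Delta\rot$ is, up to sign, the degree of $\tau'$ relative to $\tau$ along the loop. This degree vanishes by extremality, which proves the claim.

The obstruction to extending $\tau$ over the meridian disc of the $i$th surgery torus is $\rot(K_i)$, up to a universal sign; this is the computation of the Chern class in \cite[Proposition 2.3]{Go}. Hence $\rot(K_i)=\rot(K_i')$ for all $i$, and $\eta=\eta'$ by Theorem~\ref{t:DG}.
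\end{proof}

\section{Exceptional tight contact structures}\label{s:exc}

In this section $\rho>1$ and $\xi=\beta\cup\eta$, with $\eta\in\Tight(V,-1)$.

\subsection{Coverings and homotopy classes}

\begin{prop}\label{p:exc}
We have $t(\xi)=0$, and $\xi$ is overtwisted in every covering induced by a finite covering of $T^2$ of degree greater than one. The homotopy class of $\xi$ as a plane field determines $\eta$.
\end{prop}

\begin{proof}
Since $\infty\in J(-1)$, the solid torus $V$ contains a convex torus of slope $\infty$, and hence a vertical curve of twisting number $0$. The covering contains at least two copies of $V$. Taking $W$ to be one of them, and the vertical curve in another, we see from Lemma~\ref{l:thick} that the covering is not tight.

Write $\rho=p/q$ in lowest terms, with $p>q>0$. Then $H_1(M_\rho)=\Z^2\oplus\Z/p$, and the core $F$ of $V$ generates the torsion. The plane fields $\beta\cup\eta$ and $\beta\cup\eta'$ agree on $N$. So the primary obstruction to a homotopy between them is Poincar\'e dual to
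\[
\pm\tfrac12\big(\eu(\eta)-\eu(\eta')\big)[F].
\]
The meridian meets each dividing curve $p-q$ times. By Theorem~\ref{t:solid}(2), the coefficient is at most $p-q-1<p$ in absolute value. So the obstruction vanishes only if $\eu(\eta)=\eu(\eta')$, that is, only if $\eta=\eta'$.
\end{proof}

\subsection{Tightness}
We use Heegaard Floer homology with coefficients in $\Z/2$. Put $h(Y)=\dim\HF(Y)$, which does not depend on the orientation. We need the following facts.
\begin{itemize}
\item[(H1)] The contact invariant $c(\xi)\in\HF(-Y)$ vanishes if $\xi$ is overtwisted, and is non-zero if $\xi$ is Stein fillable. If $(Y',\xi')$ is contact $(+1)$--surgery on $(Y,\xi)$, the cobordism map $\HF(-Y)\to\HF(-Y')$ takes $c(\xi)$ to $c(\xi')$. Consequently Legendrian surgery preserves non-vanishing. See \cite{OS2} and \cite[Section 2]{LS1}.
\item[(H2)] The groups of three Dehn fillings along pairwise adjacent slopes form an exact triangle \cite[Theorem 9.16]{OS1}. The map in (H1) belongs to the triangle whose third term is given by surgery along the contact framing \cite{LS2}.
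\item[(H3)] If $b_1(Y)=2$, then $HF^\infty$ has rank $4$ in each torsion spin$^c$ structure \cite[Theorem 10.1]{OS1}. Hence $h(Y)\ge4\,|\mathrm{Tors}\,H_1(Y)|$.
\item[(H4)] We have $h=1$ for $S^3$ and for the Poincar\'e sphere, and $h(\#^jS^1\times S^2)=2^j$ \cite{OS1}.
\end{itemize}

For $n\ge0$, let $Y_n=M_{1+1/n}$, so that $Y_0=M_\infty$. The meridian $(n,-n-1)$ meets the dividing curve $(1,-1)$ once. So $Y_n$ carries a single structure $\xi_n=\beta\cup\eta$, and $V$ is a standard neighbourhood of a Legendrian knot $L_n\subset Y_n$. We have
\[
(1,-\rho)=(\rho-1)\,(n,-n-1)+\big(1-n(\rho-1)\big)\,(1,-1).
\]
Therefore $M_\rho$ is obtained by surgery on $L_n$ with contact coefficient
\begin{equation}\label{e:coef}
\frac{\rho-1}{1-n(\rho-1)} .
\end{equation}
In particular, $\xi_{n+1}$ is contact $(+1)$--surgery on $L_n$, and surgery along the contact framing gives $M_1$.

\begin{prop}\label{p:tight}
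The structure $\xi$ is tight.
\end{prop}

\begin{proof}
Let $B(p_1,p_2,p_3)$ denote surgery on the Borromean rings. Then $M_1=B(0,0,1)$, and $B(1,1,1)$ is the Poincar\'e sphere up to orientation. Moreover $B(\infty,1,1)=S^3$ and $B(0,\infty,1)=S^1\times S^2$. By (H2) and (H4),
\[
h(B(0,1,1))\le1+1,\qquad h(M_1)\le 2+h(B(0,1,1))\le4 .
\]
Now consider the exact sequence
\[
\HF(-Y_n)\xrightarrow{\ \Phi_n\ }\HF(-Y_{n+1})\longrightarrow\HF(-M_1).
\]
It gives $h(Y_{n+1})\le\operatorname{rank}\Phi_n+4$. Since $h(Y_0)=4$, induction gives $h(Y_n)\le4(n+1)$. On the other hand $h(Y_{n+1})\ge4(n+2)$ by (H3). So $\operatorname{rank}\Phi_n\ge4(n+1)\ge h(Y_n)$, and $\Phi_n$ is injective.

The structure $\xi_0$ is Stein fillable by Lemma~\ref{l:standard}. Hence $c(\xi_n)\ne0$ for all $n$, by (H1). For large $n$ the coefficient \eqref{e:coef} is negative, so $\xi$ is a Legendrian surgery on $\xi_n$ by Theorem~\ref{t:DG}. Thus $c(\xi)\ne0$.
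\end{proof}

\section{Proof of the theorems}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:list}]
The list is complete by Proposition~\ref{p:list}. Its members are tight, and generic or exceptional as stated, by Propositions~\ref{p:extremal}, \ref{p:exc} and~\ref{p:tight}. Propositions~\ref{p:background}, \ref{p:eta} and~\ref{p:exc} give the values of $t$ and exclude all other coincidences. Finally, the structure $\eta'$ in Lemma~\ref{l:sign} equals $\eta$, by Proposition~\ref{p:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We compare Theorem~\ref{t:list} for $\rho=e_0+r$ and for $\rho=e_0$. The first assertion is immediate.

(1) Let $\xi$ be generic and $t=t(\xi)$. The list and Theorem~\ref{t:solid}(1) show that $V$ can be given slope $-e_0+1/t$. Take \emph{any} representative of the isotopy class for which this holds, and put $\eta=\xi|_V$. There are three cases.

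\emph{Case $t=0$.} By Proposition~\ref{p:list}, $\xi|_N=\sigma_v$ for some $v$. The pair $(\pm v,\eta)$ is a complete invariant of $\xi$, and it takes all values. The classes $\pm v$ also parametrise the generic structures on $T(e_0)$ with $t=0$, and $bg(\xi)$ is the one given by $\pm v$.

\emph{Case $t=-m<0$ and $e_0=0$.} The vertical rulings of $\partial V$ have twisting number $-m$. By Lemma~\ref{l:tangent}, $\xi|_N$ is some $\beta_c$ outside a collar. The collar has both slopes equal to $-1/m$ and lies in a tight solid torus, so it is a product. Thus $\xi|_N=\beta_c$, and $(c,\eta)$ is a complete invariant of $\xi$. The vectors $c$ parametrise the structures on $T(0)$ with $t<0$. A given $c$ occurs on $M(0,r)$ exactly when $mr<1$, that is, when $t>-\frac1r$, and then every $\eta$ occurs.

\emph{Case $t=-1$ and $e_0<0$.} By Lemmas~\ref{l:tangent} and~\ref{l:slide}, $\xi|_N=\beta\cup\zeta$, where $\zeta$ is a layer with slopes $-e_0-1\geq0$ and $-1$. By Theorem~\ref{t:solid}(3), $\zeta$ belongs to a set $Z$ with $1-e_0$ elements. Every element of $\Tight(V,-1)$ is glued from a pair in $Z\times\Tight(V,-e_0-1)$. Since $\rho-1=[e_0-1,d_0,\dots,d_k]$, Theorem~\ref{t:DG} shows that both sets have $|(e_0-1)(d_0+1)\cdots(d_k+1)|$ elements. So gluing is a bijection between them, and $(\zeta,\eta)$ is a complete invariant of $\xi$ which takes all values. The same argument for $\rho=e_0$ shows that $Z$ parametrises the structures on $T(e_0)$ with $t<0$, and $bg(\xi)$ is the one given by $\zeta$.

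These three cases exhaust both $\Tight_0(M(e_0,r))$ and $\Tight_0(T(e_0))$. In each of them $V$ is obtained from a standard neighbourhood by surgery with contact coefficient $-\frac1r-t=[d_0-t,d_1,\dots,d_k]$. Theorem~\ref{t:DG} gives the cardinality of the fibres of $bg$.

(2) Exceptional structures exist exactly when $e_0+r>1$. They have $t=0$, and they are parametrised by $\Tight(V,-1)$. We count this set by Theorem~\ref{t:DG} and \eqref{e:coef}. If $e_0\ge2$, take $n=1$. The coefficient is
\[
-1-\frac1{e_0-2+r}=[\underbrace{-2,\dots,-2}_{e_0-2},d_0-1,d_1,\dots,d_k],
\]
which gives the first two formulas. If $e_0=1$, take $n=-d_0$. For $k\ge1$ the coefficient is $1/(\frac1r+d_0)=[d_1,\dots,d_k]$, which gives the third. For $k=0$ we have $M(1,r)=Y_n$, and $\xi_n$ is the only exceptional structure.
\end{proof}

\begin{rem}
The two exceptional structures on $M(1,\frac1n)$ counted in \cite{Gh} are therefore both isotopic to $\xi_n$. They come from the two signs of basic slices inside a solid torus of slope $-1$. That solid torus is a standard neighbourhood of $L_n$, so it does not remember the sign. For $n=1$ the same identification accounts for the single exceptional structure on $T(2)$ found in \cite{Ho2}.
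\end{rem}

\end{document}
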